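\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Variation of vector-valued maximal functions]{The sharp variation bound for vector-valued\\ centered maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle, in every dimension, whether the variation of the supremum of a family of centered maximal functions is controlled by the variation of the supremum of the original functions. On the line and on the integers it is, and the optimal constant is $1+2\log 2$. The same constant is optimal for Banach space valued functions. In dimension $d\geq 2$ no constant works.
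\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical overview}
For a locally integrable function $f$ on $\R^d$, let $A_rf(x)$ be its mean value over the ball $B(x,r)$, and put $A_0f(x)=f(x)$. The centered Hardy--Littlewood maximal function is
\begin{equation*}
Mf(x)=\sup_{r\geq 0}A_r|f|(x).
\end{equation*}
Allowing $r=0$ changes $Mf$ only on a null set. Kinnunen \cite{Ki} proved that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Haj\l asz and Onninen \cite{HO} asked for a gradient bound at $p=1$. In terms of the total variation, the estimate at stake is
\begin{equation}\label{scalar}
\var(Mf)\leq C\,\var(f).
\end{equation}

On the line, the uncentered version of \eqref{scalar} is due to Tanaka \cite{Ta}, and Aldaz and P\'erez L\'azaro \cite{AP} found its optimal constant $C=1$. Carneiro and Madrid \cite{CM} obtained a fractional counterpart, phrased in terms of the Riesz $q$-variation, and Weigt \cite{W} later proved the fractional bounds in all dimensions. The centered operator is harder, because $Mf$ can have local maxima at points where it lies strictly above $|f|$. Kurka \cite{Ku} proved \eqref{scalar} for $d=1$ with $C=240{,}004$, and Temur \cite{Te} proved the discrete analogue with $C=294{,}912{,}004$. The constant is conjectured to be $1$; see \cite{BCHP, BW, CW}. This has been verified for characteristic functions by Bilz and Weigt \cite{BW}, and for some further classes of functions in \cite{BW, HKS}. For $d\geq2$, inequality \eqref{scalar} appears in recent preprints of OpenAI \cite{OA} (the plane) and Long \cite{Lo} (all dimensions).

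\smallskip

Since the work of Fefferman and Stein \cite{FS}, it has been natural to ask whether a maximal inequality holds for many functions at once. In $L^p$, the $\ell^\infty$-valued extension is immediate from the pointwise bound $\sup_jMf_j\leq M(\sup_j|f_j|)$. A pointwise bound says nothing about variation, which leads to the following problem.

\smallskip

\noindent{\bf Question A.} In which dimensions is there a constant $C$ such that
\begin{equation}\label{QA}
\var\Big(\sup_j Mf_j\Big)\leq C\,\var\Big(\sup_j|f_j|\Big)
\end{equation}
for all families $\{f_j\}$? When there is one, what is the smallest?

\smallskip

\noindent No regularity is asked of the individual functions $f_j$, and the constant may not depend on their number. The case of a single function already implies \eqref{scalar}. In this paper we answer Question A completely.

\subsection{Main results}
\subsubsection{Continuous setting}
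For $f:\R\to\R$ and $1\leq q<\infty$ we write, as in \cite{CM},
\begin{equation*}
\var_q(f)=\sup_{z_1<\dots<z_N}\left(\sum_{n=1}^{N-1}\frac{|f(z_{n+1})-f(z_n)|^q}{(z_{n+1}-z_n)^{q-1}}\right)^{1/q},
\end{equation*}
and $\var=\var_1$. For $q>1$, a classical theorem of F. Riesz says that this quantity is finite exactly when $f$ is locally absolutely continuous with $f'\in L^q(\R)$, and that it then equals $\|f'\|_{L^q(\R)}$. Throughout the paper,
\begin{equation*}
C_0=1+2\log 2=2.386\ldots
\end{equation*}

\begin{theorem}\label{Thm1}
Let $\{f_j\}$ be any family of locally integrable functions on $\R$ such that $\sup_j|f_j|$ is of bounded variation. Then
\begin{equation*}
\var\Big(\sup_j Mf_j\Big)\leq C_0\,\var\Big(\sup_j|f_j|\Big).
\end{equation*}
The constant $C_0$ is optimal, even for finite families of nonnegative step functions of compact support.
\end{theorem}

The upper bound is a special case of a statement about one function. A {\it penalty} is a map $\delta$ from the nondegenerate compact intervals to $[0,\infty]$ such that $\delta(I)\leq\delta(I')$ whenever $I\subset I'$. For a locally integrable $\vp:\R\to\R$ of either sign, define
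\begin{equation*}
M^\delta\vp(x)=\max\left\{\vp(x),\ \sup_{r>0}\left(A_r\vp(x)-\frac{\delta([x-r,x+r])}{2r}\right)\right\}.
\end{equation*}

\begin{theorem}\label{Thm2}
Let $1\leq q<\infty$ and let $\delta$ be a penalty. If $\var_q(\vp)<\infty$ and $M^\delta\vp$ is finite everywhere, then
\begin{equation*}
\var_q\big(M^\delta\vp\big)\leq C_0^{1/q}\,\var_q(\vp).
\end{equation*}
For $q=1$, no smaller constant works for all penalties.
\end{theorem}

The choice $\delta=0$ gives $\var_q(Mf)\leq C_0^{1/q}\var_q(f)$, and in particular Kurka's inequality with constant $C_0$. Penalties with values in $\{0,\infty\}$ cover the local maximal operators whose radii are limited by a $1$-Lipschitz function, which are also discussed in \cite{Ku}. A third choice allows cancellation inside the averages.

\begin{corollary}\label{Cor3}
Let $X$ be a Banach space and let $f:\R\to X$ be locally Bochner integrable, with $\|f\|_X$ of bounded variation. Then
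\begin{equation*}
\var\Big(\sup_{r\geq0}\|A_rf\|_X\Big)\leq C_0\,\var\big(\|f\|_X\big).
\end{equation*}
The constant is optimal for $X=c_0$.
\end{corollary}

Two ingredients of the proof come from earlier work. As in \cite{Ku}, we separate the peaks of the maximal function that lie above peaks of the original function from those that do not. As in \cite{BW}, we single out the averages whose intervals span a whole gap between two regions where the function is large. In \cite{BW} a gap is an interval on which the function vanishes. Here we use the gaps of all sublevel sets simultaneously, and the main point (Lemma \ref{Lem_core}) is that each new peak can be charged to a range of levels without any loss. Each gap then contributes
$$\int_{-1}^1\frac{\mathrm{d}y}{1+|y|}=2\log2.$$

\subsubsection{Discrete setting}
For $f:\Z\to\R$, let $\var(f)=\sum_n|f(n+1)-f(n)|$ and
\begin{equation*}
Mf(n)=\sup_{r\in\{0,1,2,\dots\}}\frac1{2r+1}\sum_{k=-r}^r|f(n+k)|.
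\end{equation*}

\begin{theorem}\label{Thm4}
Let $\{f_j\}$ be any family of functions on $\Z$ such that $\sup_j|f_j|$ is of bounded variation. Then \eqref{QA} holds with $C=C_0$, and this constant is optimal.
\end{theorem}

\subsubsection{Higher dimensions}
For $d\geq2$, $\var(f)$ denotes the total mass of the distributional gradient of $f$. Although the scalar inequality holds in these dimensions \cite{OA, Lo}, its vector-valued extension does not. Let
$$Q=[-1,1]^d\qquad\text{and}\qquad Q^-=[-1,1]^{d-1}\times[-1,0].$$

\begin{theorem}\label{Thm5}
Let $d\geq2$. For every $C>0$ there is a finite family of functions $f_j:\R^d\to\{0,1,2\}$ such that
\begin{equation*}
\max_jf_j=\chi_Q+\chi_{Q^-}\qquad\text{and}\qquad\var\Big(\max_jMf_j\Big)>C.
\end{equation*}
In particular, \eqref{QA} fails for every constant.
\end{theorem}

Our results fall short of the scalar conjecture, which we leave open:

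\smallskip

\noindent{\bf Question B.} Does \eqref{scalar} hold on the line with $C=1$?

\smallskip

\noindent Theorem \ref{Thm1} does restrict how this could be proved: an argument that applies equally to families of functions cannot give a constant below $C_0$.

\smallskip

Section \ref{Sec2} contains the upper bound in Theorem \ref{Thm2}. In Section \ref{Sec3} we construct the extremizing families and complete the proofs of Theorems \ref{Thm1} and \ref{Thm2} and of Corollary \ref{Cor3}. Theorems \ref{Thm4} and \ref{Thm5} are proved in Sections \ref{Sec4} and \ref{Sec5}.

\section{Proof of Theorem \ref{Thm2} - Upper bound}\label{Sec2}

Let $\var^+(f)$ be the supremum of $\sum_n\big(f(z_{n+1})-f(z_n)\big)_+$ over all finite partitions. In this section, ``piecewise'' always means with finitely many pieces. The theorem will follow from a one-sided estimate.

\begin{proposition}\label{Prop_plus}
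Let $\vp:\R\to\R$ be continuous and piecewise affine. Let $\delta$ be a strictly positive penalty such that $M^\delta\vp$ is finite everywhere. Then
\begin{equation*}
\var^+\big(M^\delta\vp\big)\leq C_0\,\var^+(\vp).
\end{equation*}
\end{proposition}

We prove the proposition in \S\ref{Sub_tents}--\S\ref{Sub_count} and deduce the theorem in \S\ref{Sub_concl}.

\subsection{Reduction to finitely many intervals}\label{Sub_tents}
Fix a finite partition and $\eps>0$. Let $c_1,\dots,c_m$ be the points of the partition at which $M^\delta\vp>\vp$. For each $i$, choose an interval $[a_i,b_i]$ centered at $c_i$ that realizes $M^\delta\vp(c_i)$ up to $\eps$. Put $\delta_i=\delta([a_i,b_i])\in(0,\infty)$ and
$$r_i(y)=\dist\big(y,\R\setminus(a_i,b_i)\big).$$
Both $y\mapsto y-r_i(y)$ and $y\mapsto y+r_i(y)$ are nondecreasing. For $y\in(a_i,b_i)$ define
\begin{equation*}
\tau_i(y)=A_{r_i(y)}\vp(y)-\frac{\delta_i}{2r_i(y)},\qquad \sigma_i(y)=\min\big\{\tau_i(z):\ z\text{ between }c_i\text{ and }y\big\},
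\end{equation*}
and set $\sigma_i=-\infty$ outside $(a_i,b_i)$. The monotonicity of $\delta$ gives $\sigma_i\leq\tau_i\leq M^\delta\vp$ on $(a_i,b_i)$. Hence
$$h=\max\{\vp,\sigma_1,\dots,\sigma_m\}$$
is within $\eps$ of $M^\delta\vp$ at every point of the partition, and it suffices to show that
\begin{equation}\label{goal}
\var^+(h)\leq C_0\,\var^+(\vp).
\end{equation}

On $(a_i,b_i)$ the function $\sigma_i$ is continuous and piecewise rational. It is nondecreasing to the left of $c_i$, nonincreasing to the right, and tends to $-\infty$ at both endpoints. In particular, $h$ is continuous and piecewise rational. All but finitely many $\lambda\in\R$ have the following two properties, and we call these values {\it generic}:
\begin{itemize}
\item if $\sigma_i(y)=\lambda$, then $\sigma_i$ is smooth near $y$ and $\sigma_i'(y)\neq0$;
\item if $\sigma_i(y)=\sigma_k(y)=\lambda$, then $\sigma_i=\sigma_k$ near $y$.
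\end{itemize}

Let $\lambda$ be generic. If $\{\sigma_i>\lambda\}$ is nonempty, it is an interval $(u,v)$ containing $c_i$. We call $(i,u)$ an {\it entry} and $(i,v)$ an {\it exit}, and refer to both as {\it crossings}. Near a crossing, $\sigma_i$ is strictly monotone and therefore equals $\tau_i$. Differentiation gives
\begin{equation*}
\sigma_i'(u)=\frac{\vp(u+r_i(u))-\lambda}{r_i(u)}>0,\qquad \sigma_i'(v)=-\,\frac{\vp(v-r_i(v))-\lambda}{r_i(v)}<0.
\end{equation*}
We define the {\it height} of the entry to be $\vp(u+r_i(u))$, and the height of the exit to be $\vp(v-r_i(v))$. Thus every crossing $(i,y)$ satisfies
\begin{equation}\label{height}
\text{height of }(i,y)=\lambda+r_i(y)\,|\sigma_i'(y)|>\lambda.
\end{equation}

An {\it island} at level $\lambda$ is a connected component $J$ of $\{h>\lambda\}$ on which $\vp\leq\lambda$. An island is a union of some of the intervals $\{\sigma_i>\lambda\}$. It is therefore bounded, begins with an entry, and ends with an exit. By genericity, an entry and an exit cannot occur at the same point, so distinct islands have disjoint closures. Let $N(\lambda)$ be the number of islands.

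For a continuous, piecewise monotone function $g$ we have $\var^+(g)=\int_\R\nu_g(\lambda)\dd\lambda$, where $\nu_g(\lambda)$ counts the components of $\{g>\lambda\}$ that are bounded below. A component of $\{h>\lambda\}$ that is not an island contains a component of $\{\vp>\lambda\}$. Hence $\nu_h\leq\nu_\vp+N$, and
\begin{equation}\label{split}
\var^+(h)\leq\var^+(\vp)+\int_\R N(\lambda)\dd\lambda.
\end{equation}

\subsection{The key lemma}
Suppose that $\vp(y)\leq T$, and let $-\infty\leq\alpha\leq\beta\leq\infty$ be the endpoints of the component of $\{\vp\leq T\}$ containing $y$. Define
$$R_T(y)=\max\{y-\alpha,\ \beta-y\}.$$
We say that the index $i$ is {\it $T$-admissible at $y$} if $r_i(y)>R_T(y)$, that is, if
\begin{equation}\label{adm}
y-r_i(y)<\alpha\qquad\text{and}\qquad y+r_i(y)>\beta.
\end{equation}

\begin{lemma}\label{Lem_core}
Let $\lambda$ be generic and let $J$ be an island at level $\lambda$. There is $T_0\in(\lambda,\infty)$ such that, for every $T\in(\lambda,T_0)$, some crossing $(i,y)$ with $y\in\overline J$ has the following properties:
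\begin{enumerate}
\item[(i)] $i$ is $T$-admissible at $y$, and $\sigma_k(y)\leq\lambda$ for every $k$ that is $T$-admissible at $y$;
\item[(ii)] the height of $(i,y)$ is at most $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All crossings in this proof lie in $\overline J$. For $T>\lambda$, let $\alpha_T$ and $\beta_T$ be the endpoints of the component of $\{\vp\leq T\}$ containing $\overline J$, and put
$$U_T=\big\{y\in J:\ \sigma_k(y)>\lambda\text{ for some $k$ that is $T$-admissible at $y$}\big\}.$$
These sets are open, decrease as $T$ increases, and are empty for large $T$. When $U_T\neq\emptyset$, let $u(T)=\inf U_T$ and $v(T)=\sup U_T$. Neither point belongs to $U_T$, and $h=\lambda$ on the boundary of $J$. Hence
\begin{equation}\label{edge}
\sigma_k(y)\leq\lambda\quad\text{whenever }y\in\{u(T),v(T)\}\text{ and $k$ is $T$-admissible at $y$}.
\end{equation}
We call $T$ {\it right-good} if $U_T\neq\emptyset$ and there is an exit $(i,v(T))$ such that $i$ is $T$-admissible at $v(T)$. We define {\it left-good} in the same way, with an entry at $u(T)$. By \eqref{edge}, these crossings satisfy (i). The task is to control their heights.

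\subsubsection*{Step 1} We claim that if $U_S\neq\emptyset$ and $S$ is not right-good, then every exit $(i,w)$ with $w\geq v(S)$ has height at most $S$.

Write $v=v(S)$. There are an index $k$ and points $y_n\uparrow v$ such that $\sigma_k(y_n)>\lambda$ and $k$ is $S$-admissible at $y_n$. In particular, $\alpha_S$ and $\beta_S$ are finite and $\sigma_k(v)\geq\lambda$. If $k$ were $S$-admissible at $v$, then $(k,v)$ would be an exit by \eqref{edge}, and $S$ would be right-good. So one of the inequalities \eqref{adm} fails for $k$ at $v$. The second one still holds, because $y+r_k(y)$ is nondecreasing. Therefore $v-r_k(v)\geq\alpha_S$ and $v+r_k(v)>\beta_S$, and adding these gives
\begin{equation}\label{mid}
2v>\alpha_S+\beta_S.
\end{equation}

Suppose now that an exit $(i,w)$ with $w\geq v$ has height $\vp(w-r_i(w))>S$. Then $w-r_i(w)<\alpha_S$, and \eqref{mid} yields
$$w+r_i(w)>2w-\alpha_S>\beta_S.$$
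Thus $i$ is $S$-admissible at $w$ and near $w$, so the points just to the left of $w$ belong to $U_S$. This forces $w=v$ and makes $S$ right-good, a contradiction.

By symmetry, if $U_S\neq\emptyset$ and $S$ is not left-good, then every entry $(i,w)$ with $w\leq u(S)$ has height at most $S$.

\subsubsection*{Step 2} We claim that if $U_S=\emptyset$, then an entry $(k,w')$ and an exit $(i,w)$ with $w'\leq w$ cannot both have height greater than $S$.

If they did, we would have $w-r_i(w)<\alpha_S$ and $w'+r_k(w')>\beta_S$, so $\alpha_S$ and $\beta_S$ would be finite. Since $U_S$ is empty, $i$ is not $S$-admissible at $w$ and $k$ is not $S$-admissible at $w'$. Hence $w+r_i(w)\leq\beta_S$ and $w'-r_k(w')\geq\alpha_S$. Together these inequalities give
$$2w<\alpha_S+\beta_S<2w',$$
a contradiction.

\subsubsection*{Step 3} Let $T_0\in[\lambda,\infty)$ be the infimum of the levels $S>\lambda$ that are not simultaneously right-good and left-good. Let $\mc V$ consist of an exit at the right endpoint of $J$ and, for each $T\in(\lambda,T_0)$, an exit witnessing that $T$ is right-good. Let $\mc U$ be the corresponding set of entries. The sets $U_T$ are nested, so every member of $\mc U$ lies to the left of every member of $\mc V$.

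Choose levels $S_n\geq T_0$ from the set defining $T_0$, with $S_n\to T_0$. After passing to a subsequence, we are in one of three cases.
\begin{itemize}
\item Each $U_{S_n}$ is nonempty and no $S_n$ is right-good. Every member of $\mc V$ lies at or to the right of $v(S_n)$. By Step 1, all members of $\mc V$ have height at most $T_0$.
\item Each $U_{S_n}$ is nonempty and no $S_n$ is left-good. In the same way, all members of $\mc U$ have height at most $T_0$.
\item Each $U_{S_n}$ is empty. By Step 2, applied with $n$ large, $\mc U$ and $\mc V$ cannot both contain a member of height greater than $T_0$.
\end{itemize}
In each case, one of the two nonempty sets $\mc U$, $\mc V$ consists of crossings of height at most $T_0$. By \eqref{height} this implies $T_0>\lambda$, and that set provides the required crossings.
\end{proof}

\subsection{Counting the islands}\label{Sub_count}
Let $X_{k,T}$ be the set of points $y\in\{\vp\leq T\}$ at which $k$ is the smallest index that maximizes $\sigma_k(y)$ among the $T$-admissible indices. This condition is Borel in $(y,T)$. For fixed $T$, the sets $X_{1,T},\dots,X_{m,T}$ are disjoint.

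Let $\lambda$, $J$, $T_0$, $T$ and $(i,y)$ be as in Lemma \ref{Lem_core}. By (i), we have $y\in X_{k,T}$ for some $k$ with $\sigma_k(y)=\lambda$, and $\sigma_k'(y)=\sigma_i'(y)$ by genericity. By admissibility, \eqref{height} and (ii),
$$0<R_T(y)\,|\sigma_k'(y)|\leq r_i(y)\,|\sigma_i'(y)|\leq T_0-\lambda.$$
This holds for all $T$ in an interval of length $T_0-\lambda$. Since the closures of the islands are disjoint, we obtain
\begin{equation*}
N(\lambda)\leq\int_\R\ \sum_{k=1}^m\ \sum_{\substack{y\in X_{k,T}\\ \sigma_k(y)=\lambda}}\frac1{R_T(y)\,|\sigma_k'(y)|}\dd T.
\end{equation*}
We integrate in $\lambda$, use Tonelli's theorem, and substitute $\lambda=\sigma_k(y)$ on each interval where $\sigma_k$ is strictly monotone. The result is
\begin{equation*}
\int_\R N(\lambda)\dd\lambda\leq\int_\R\ \sum_{k=1}^m\int_{X_{k,T}}\frac{\mathrm{d}y}{R_T(y)}\dd T\leq\int_\R\int_{\{\vp\leq T\}}\frac{\mathrm{d}y}{R_T(y)}\dd T.
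\end{equation*}
On an unbounded component of $\{\vp\leq T\}$ we have $R_T=\infty$. On a bounded component $[\alpha,\beta]$ with $\alpha<\beta$,
$$\int_\alpha^\beta\frac{\mathrm{d}y}{\max\{y-\alpha,\beta-y\}}=2\log2.$$
There are at most $\nu_\vp(T)$ bounded components, because each is followed by a component of $\{\vp>T\}$. Therefore
$$\int_\R N(\lambda)\dd\lambda\leq2\log2\,\var^+(\vp).$$
Together with \eqref{split}, this proves \eqref{goal} and Proposition \ref{Prop_plus}.

\subsection{Conclusion}\label{Sub_concl}
Let $q$, $\vp$ and $\delta$ be as in Theorem \ref{Thm2}. Fix $z_1<\dots<z_N$, and put
$$\ell_n=z_{n+1}-z_n,\qquad t_n=\frac{M^\delta\vp(z_{n+1})-M^\delta\vp(z_n)}{\ell_n}.$$
We have to show that
\begin{equation}\label{partition}
\sum_n\ell_n|t_n|^q\leq C_0\,\var_q(\vp)^q.
\end{equation}

Define a penalty by $\delta_\eps(I)=\delta(I)+\eps$ if $I\subset[-1/\eps,1/\eps]$, and $\delta_\eps(I)=\infty$ otherwise. Since $M^{\delta_\eps}\vp\to M^\delta\vp$ pointwise as $\eps\to0$, we may replace $\delta$ by $\delta_\eps$, with $\eps$ so small that $[-1/\eps,1/\eps]$ contains every $z_n$.

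Next, take partitions of $[-1/\eps,1/\eps]$ that contain the points $z_n$ and whose mesh tends to zero. Let $\vp_k$ be the corresponding piecewise affine interpolants of $\vp$, extended continuously by constants. They are uniformly bounded, converge to $\vp$ in $L^1([-1/\eps,1/\eps])$, agree with $\vp$ at each $z_n$, and satisfy $\int|\vp_k'|^q\leq\var_q(\vp)^q$. Because the penalty is at least $\eps$, radii below a fixed threshold do not affect $M^\delta\vp_k(z_n)$ or $M^\delta\vp(z_n)$. Hence $M^\delta\vp_k(z_n)\to M^\delta\vp(z_n)$. It is thus enough to prove \eqref{partition} for these interpolants, with $C_0\int|\vp'|^q$ on the right-hand side.

For $s\geq0$ let $\vp^s(x)=\vp(x)-sx$. Since the averages are centered, $M^\delta\vp^s(x)=M^\delta\vp(x)-sx$. Applying Proposition \ref{Prop_plus} to $\vp^s$, we get
$$\sum_n\ell_n(t_n-s)_+\leq C_0\int_\R(\vp'-s)_+.$$
Reflecting the line gives the same bound for $-t_n$ and $-\vp'$. Adding the two, we find
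$$\sum_n\ell_n(|t_n|-s)_+\leq C_0\int_\R(|\vp'|-s)_+.$$
For $q=1$ we take $s=0$. For $q>1$ we integrate in $s$, using $t^q=q(q-1)\int_0^\infty(t-s)_+\,s^{q-2}\dd s$ for $t\geq0$. This proves \eqref{partition}.

\section{Proof of Theorem \ref{Thm1} and Corollary \ref{Cor3}}\label{Sec3}

\subsection{Upper bounds}
For Theorem \ref{Thm1}, take
$$\vp=\sup_j|f_j|,\qquad\delta(I)=\inf_j\int_I\big(\vp-|f_j|\big).$$
Then $\delta$ is a penalty and $M^\delta\vp=\sup_jMf_j$. For Corollary \ref{Cor3}, take
$$\vp=\|f\|_X,\qquad\delta(I)=\int_I\|f\|_X-\Big\|\int_If\Big\|_X.$$
This is a penalty by the triangle inequality, and $M^\delta\vp=\sup_{r\geq0}\|A_rf\|_X$. In both cases $\vp$ is bounded, and Theorem \ref{Thm2} applies with $q=1$.

If $f=(f_1,\dots,f_n,0,\dots)$ has nonnegative entries, then $\sup_r\|A_rf\|_{c_0}=\max_jMf_j$. So the optimality claims in Theorem \ref{Thm2} and Corollary \ref{Cor3} both follow from the one in Theorem \ref{Thm1}, which we now prove.

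\subsection{The building block}
It is convenient to subtract a constant and work with the signed operator
$$\mc Mg(y)=\sup_{r\geq0}A_rg(y).$$
Fix an integer $H\geq1$. All our functions will satisfy $|g|\leq H$, so that $M(g+H)=\mc Mg+H$. We will use the following observation:
\begin{equation}\label{wall}
\text{if $g=-H$ outside a compact interval $P$, then $\mc Mg\leq0$ outside $P$.}
\end{equation}
Indeed, at least half of any interval centered outside $P$ lies outside $P$.

Let $(a,b)$ be either $(H,1)$ or $(1,H)$. Let $\ell>0$ and $0<\eps<1/10$. For small $\eta>0$ and $N\in\N$, we define the {\it block} $g$ with parameters $(\ell,\eps,a,b)$ as follows. Divide $[-\ell,0)$ into $N$ equal intervals. On each of them, let $g=a$ on the initial fraction
$$\theta=\frac{b-\eps}{a+b-2\eps},$$
and let $g=-b+2\eps$ on the rest. The mean value of $g$ on each of these intervals is $\eps$. Finally, put
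$$g=0\ \text{ on }[0,\ell),\qquad g=b\ \text{ on }[\ell,\ell+\eta],\qquad g=-H\ \text{ outside }[-\ell,\ell+\eta].$$
The next lemma says that $\mc Mg$ is small on $(0,\ell)$, but oscillates at a definite rate on the left half of this interval.

\begin{lemma}\label{Lem_block}
Let $0<\gamma<1/10$. In the limit where first $N\to\infty$ and then $\eta\to0$, the following hold.
\begin{enumerate}
\item[(i)] Uniformly on compact subsets of $(0,\ell)$,
$$\mc Mg(y)\to p(y):=\frac{\eps\,(\ell-2y)_+}{2(\ell-y)}.$$
\item[(ii)] The function $\mc Mg$ is eventually continuous on $L=\big[\gamma\ell,(\tfrac12-\gamma)\ell\big]$, and its variation on $L$ is at least
$$\left(\frac{2H}{H+1}-4\eps\right)\log\frac{1-\gamma}{\frac12+\gamma}-o(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y$ range over a compact subset of $(0,\ell)$ and put $\rho=\ell+\eta-y$. For small $\eta$ we have $y-\rho>-\ell$. Then, for $0<r\leq\rho$,
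\begin{equation*}
A_rg(y)=\psi(r)+O(1/N),\qquad\text{where}\quad\psi(r)=\frac{\eps\,(r-y)_++b\,(r-\ell+y)_+}{2r}.
\end{equation*}
The error vanishes for $r\leq y$, so it is uniform in $r$ and $y$. Both terms of $\psi$ are nondecreasing in $r$, and
\begin{equation}\label{margin}
\psi(\rho)\geq\psi(\ell-y)+\frac{b\eta}{2\rho}>0.
\end{equation}
For $r>\rho$ we have $g(y-r)+g(y+r)\leq0$, so $\int_{y-r}^{y+r}g$ does not increase. For large $N$ these radii can therefore be discarded, and $\mc Mg(y)=\psi(\rho)+O(1/N)$. Since $\psi(\rho)\to p(y)$ uniformly as $\eta\to0$, part (i) follows.

\smallskip

\noindent(ii) Let $y\in L$. By \eqref{margin}, for large $N$ the supremum defining $\mc Mg(y)$ is attained at some $r\in[\ell-y,\rho]$. Since $p\leq\eps/2$, we may also assume that $0\leq\mc Mg\leq\eps$ on $L$. For almost every $r$ in that range,
$$\frac{\partial}{\partial r}A_rg(y)=\frac{g(y-r)+b-2A_rg(y)}{2r}\geq0,$$
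because $g\geq-b+2\eps$ on $[-\ell,0)$. Hence $\mc Mg(y)$ is exactly the mean value of $g$ over $[2y-\ell-\eta,\,\ell+\eta]$. It is Lipschitz on $L$, and for almost every $y\in L$,
$$\big|(\mc Mg)'(y)\big|=\frac{\big|\mc Mg(y)-g(2y-\ell-\eta)\big|}{\ell+\eta-y}\geq\frac{|g(2y-\ell-\eta)|-\eps}{\ell+\eta-y}.$$
Here $2y-\ell-\eta\in(-\ell,0)$. On that interval, $|g|$ converges weakly as $N\to\infty$ to its mean value
$$2\theta a-\eps\geq\frac{2a(b-\eps)}{a+b}-\eps\geq\frac{2H}{H+1}-3\eps.$$
Integrating over $L$ and letting $\eta\to0$ gives the claim.
\end{proof}

\subsection{Sharpness}\label{Sub_sharp}
Fix $K\in\N$ and a rational number $\gamma\in(0,1/10)$. For $1\leq k\leq K$ put
$$\ell_k=(3/\gamma)^k,\qquad\eps_k=\gamma^k,\qquad P_k=[\ell_k,2\ell_k].$$
Let $P_0=[-\ell_K,0]$ and $P=[-\ell_K,2\ell_K]$. Define $\vp$ to be $H$ on $P_0$, $1$ on $P_1\cup\dots\cup P_K$, $0$ on the rest of $P$, and $-H$ outside $P$. The one tall piece $P_0$ will serve all $K$ gaps. Our family $\mc G$ consists of the following functions:
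\begin{itemize}
\item the function equal to $0$ on $P$ and to $-H$ elsewhere;
\item for $0\leq k\leq K$, the function equal to $\vp$ on $P_k$ and to $-H$ elsewhere;
\item for $1\leq k\leq K$, the block $g_k^-$ with parameters $(\ell_k,\eps_k,H,1)$;
\item for $1\leq k\leq K$, the function $g_k^+(z)=g(\ell_k-z)$, where $g$ is the block with parameters $(\ell_k,\eps_k,1,H)$.
\end{itemize}
All blocks use the same $\eta<1$ and the same $N$. Each member of $\mc G$ is at most $\vp$, and the members of the first two kinds have maximum $\vp$. Thus
$$\max_{g\in\mc G}g=\vp\qquad\text{and}\qquad\var(\vp)=4H+2K.$$

Let $h=\max_{g\in\mc G}\mc Mg$, and consider the intervals
$$L_k^-=\big[\gamma\ell_k,(\tfrac12-\gamma)\ell_k\big],\qquad L_k^+=\big[(\tfrac12+\gamma)\ell_k,(1-\gamma)\ell_k\big].$$
Both lie strictly between $P_{k-1}$ and $P_k$. We claim that, for $\eta$ small and then $N$ large,
\begin{equation}\label{wins}
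h=\mc Mg_k^\pm\leq\gamma\quad\text{on }L_k^\pm,\qquad1\leq k\leq K.
\end{equation}
On $L_k^\pm$, the members of the first two kinds and the functions $g_j^-,g_j^+$ with $j<k$ have nonpositive maximal functions. This is clear for the first kind, and follows from \eqref{wall} for the others. For the remaining members we use Lemma \ref{Lem_block} (i). On $L_k^\pm$, the limit of $\mc Mg_k^\pm$ lies between $\gamma\eps_k$ and $\eps_k/2$, and the limit of $\mc Mg_k^\mp$ is zero. For $j>k$, the limits of $\mc Mg_j^-$ and $\mc Mg_j^+$ are at most $\eps_j/2\leq\gamma\eps_k/2$. This proves \eqref{wins}.

Since $h\geq1$ on $P_k$, the variation of $h$ between $L_k^+$ and $L_{k+1}^-$ is at least $2(1-\gamma)$ for $1\leq k<K$. Adding the contributions of the $2K$ intervals $L_k^\pm$, given by Lemma \ref{Lem_block} (ii), we obtain
\begin{equation}\label{lower}
\var(h)\geq2(K-1)(1-\gamma)+2K\left(\frac{2H}{H+1}-4\gamma\right)\log\frac{1-\gamma}{\frac12+\gamma}-1
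\end{equation}
for a suitable rational $\eta$ and a suitable $N$.

The functions $g+H$, $g\in\mc G$, are nonnegative step functions of compact support. Their maximum is $\vp+H$, and the maximum of their maximal functions is $h+H$. Dividing \eqref{lower} by $4H+2K$ and letting $K\to\infty$, we see that any constant valid in Theorem \ref{Thm1} is at least
$$1-\gamma+\left(\frac{2H}{H+1}-4\gamma\right)\log\frac{1-\gamma}{\frac12+\gamma}.$$
This tends to $1+2\log2$ as $H\to\infty$ and $\gamma\to0$, which completes the proof.

\section{Proof of Theorem \ref{Thm4}}\label{Sec4}

We use the embedding of sequences as step functions, as in \cite{BW}. Given $f:\Z\to\R$, let $F=f(n)$ on $[n-\frac12,n+\frac12)$. For $n\in\Z$, the map $r\mapsto A_r|F|(n)$ is constant on $[0,\frac12]$. Between consecutive half-integers it has the form $c+c'/r$, so it is monotone there. The supremum may thus be taken over half-integer radii, which shows that
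\begin{equation}\label{embed}
MF(n)=Mf(n)\qquad\text{for all }n\in\Z.
\end{equation}
Theorem \ref{Thm1} now gives
$$\var\Big(\sup_jMf_j\Big)\leq\var\Big(\sup_jMF_j\Big)\leq C_0\var\Big(\sup_j|F_j|\Big)=C_0\var\Big(\sup_j|f_j|\Big).$$

For the optimality, let $\{F_j\}$ be the family $\{g+H:g\in\mc G\}$ of \S\ref{Sub_sharp}. All its jumps occur at rational points. Let $D$ be a common denominator of these points, and set $f_j(n)=F_j\big((n+\frac12)/D\big)$. Then $\var(\max_jf_j)\leq4H+2K$. After an affine change of variables, \eqref{embed} gives
$$\max_jMf_j(n)=h\big((n+\tfrac12)/D\big)+H.$$
The estimate \eqref{lower} uses only the values of $h$ on the intervals $L_k^\pm$, where $h$ is continuous, and the bound $h\geq1$ on the intervals $P_k$. Its right-hand side is therefore also a lower bound for $\liminf\var(\max_jMf_j)$ as $D\to\infty$ through common denominators. We conclude as in \S\ref{Sub_sharp}.

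\section{Proof of Theorem \ref{Thm5}}\label{Sec5}

We use a focusing effect familiar from the theory of spherical means. When $d\geq2$, a ball can follow a thin spherical shell closely only if the two are almost concentric. Shells placed in $Q^-$ will thus create narrow peaks in $Q\setminus Q^-$, at many different distances from $Q^-$. In this section $\kappa$, $L$ and the implicit constants depend only on $d$.

\subsection{One peak}
Let $0<s\leq1/10$ and $0<\mu\leq s/2$. Put $\rho=3s$ and
$$\Omega_s=(-\tfrac12,\tfrac12)^{d-1}\times(s,2s).$$
For $c\in\Omega_s$ we have $B(c,\rho)\subset Q$. Define
$$S=\big\{z\in Q^-:\ \rho-\mu<|z-c|<\rho\big\},\qquad f=f_{c,s,\mu}=\chi_{B(c,\rho)}+\chi_S.$$
Then $f\leq\chi_Q+\chi_{Q^-}$.

\begin{lemma}\label{Lem_peak}
There are $\kappa>0$ and $L\geq1$ such that the following hold for every $y\in\R^d$ with $y_d>0$.
\begin{enumerate}
\item[(i)] If $y\notin B(c,\rho)$, then $Mf(y)\leq1$. In any case, $Mf(y)-1\lesssim\mu\,y_d^{-d}$.
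\item[(ii)] If $|y-c|\leq\mu/4$, then $Mf(y)\geq1+2\kappa\mu/s$.
\item[(iii)] If $y_d\geq s$ and $|y-c|\geq L\mu$, then $Mf(y)\leq1+\kappa\mu/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $y\notin B(c,\rho)$, at least half of any ball centered at $y$ misses $B(c,\rho)$. Since $f\leq2$, the first claim follows. For the second, note that $f\leq1+\chi_S$, that $|S|\lesssim\mu$, and that $B(y,r)$ can meet $S$ only if $r\geq y_d$.

\smallskip

\noindent(ii) The ball $B(y,\rho-\mu/4)$ lies in $B(c,\rho)$ and contains $B(c,\rho-\mu/2)$. It therefore contains all points $c+t\omega$ with $\rho-\mu<t<\rho-\mu/2$, $|\omega|=1$ and $\omega_d\leq-4/5$. These points belong to $S$ and fill a set of measure $\gtrsim\mu s^{d-1}$. This proves (ii) and fixes $\kappa$.

\smallskip

\noindent(iii) Put $z=y-c$. By (i) we may assume that $|z|<\rho$, and only radii $r\geq s$ can give an average larger than $1$. We integrate
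$$f-1=\chi_S-\chi_{\R^d\setminus B(c,\rho)}$$
over $B(y,r)$ in polar coordinates about $c$. The ray with direction $\omega$ meets $B(y,r)$ in a segment, possibly empty, and contributes at most $\mu\rho^{d-1}$. Let $c+t\omega$ be the far end of this segment. If $t\leq\rho-\mu$, the contribution is zero. If $t\geq\rho+\mu$, it is nonpositive: either the segment misses the shell, or it includes all radii between $\rho$ and $\rho+\mu$, and these outweigh the shell.

A positive contribution thus requires $|t-\rho|<\mu$. Since $|t\omega-z|=r$, this implies $\big||\rho\omega-z|-r\big|<\mu$, and hence
$$\big|\rho^2-2\rho\,\omega\cdot z+|z|^2-r^2\big|\leq\mu\big(2|\rho\omega-z|+\mu\big)\leq5\rho\mu.$$
So $\omega\cdot z/|z|$ is confined to an interval of length $5\mu/|z|\leq5/L$. Because $d\geq2$, these directions have surface measure $\lesssim L^{-1/2}$. It follows that
$$A_rf(y)-1\lesssim L^{-1/2}\mu\,\rho^{d-1}r^{-d}\lesssim L^{-1/2}\mu/s,$$
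and (iii) holds when $L$ is large enough.
\end{proof}

\subsection{Many scales}
Fix $K\in\N$ and let $s_k=10^{-k}$ for $1\leq k\leq K$. Given $0<\mu_k\leq s_k/2$, let $\Lambda_k$ be the set of points $c\in4L\mu_k\Z^d$ such that $B(c,2L\mu_k)\subset\Omega_{s_k}$. We choose $\mu_K,\mu_{K-1},\dots,\mu_1$, in this order, so small that
\begin{equation}\label{number}
\#\Lambda_k\gtrsim s_k\,\mu_k^{-d},
\end{equation}
and that
\begin{equation}\label{tails}
Mf_{c,s_j,\mu_j}\leq1+\kappa\mu_k/s_k\quad\text{on }\Omega_{s_k},\qquad\text{for all }j<k\text{ and }c\in\Lambda_j.
\end{equation}
The latter is possible by Lemma \ref{Lem_peak} (i). Our family consists of $\chi_Q$, $2\chi_{Q^-}$, and the functions $f_{c,s_k,\mu_k}$ with $1\leq k\leq K$ and $c\in\Lambda_k$. Its maximum is $\chi_Q+\chi_{Q^-}$. Let $h$ be the maximum of the corresponding maximal functions.

Fix $k$ and $c\in\Lambda_k$. By Lemma \ref{Lem_peak} (ii),
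$$h\geq1+2\kappa\mu_k/s_k\quad\text{on }B(c,\mu_k/4).$$
On the other hand,
$$h\leq1+\kappa\mu_k/s_k\quad\text{on }B(c,2L\mu_k)\setminus B(c,L\mu_k).$$
To see this, we check each member of the family on this annulus. The maximal functions of $\chi_Q$ and $2\chi_{Q^-}$ are at most $1$ in the upper half-space. The scales $j<k$ are covered by \eqref{tails}. The scale $j=k$ is covered by Lemma \ref{Lem_peak} (iii), since the annulus is at distance at least $L\mu_k$ from $\Lambda_k$. For $j>k$, the balls $B(c',3s_j)$ with $c'\in\Lambda_j$ lie in $\{y_d<5s_j\}$ and miss $\Omega_{s_k}$, so Lemma \ref{Lem_peak} (i) applies.

These two bounds show that the $L^1$ distance from $h$ to any constant on $B(c,2L\mu_k)$ is $\gtrsim\mu_k^{d+1}/s_k$. By the Poincar\'e inequality for $BV$ functions, the variation of $h$ in this ball is $\gtrsim\mu_k^d/s_k$. As $k$ and $c$ vary, the balls are pairwise disjoint. Summing over them and using \eqref{number}, we arrive at
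$$\var(h)\gtrsim K.$$
Since $K$ is arbitrary, Theorem \ref{Thm5} follows.

\begin{thebibliography}{99}

\bibitem{AP} J. M. Aldaz and J. P\'erez L\'azaro, Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities, Trans. Amer. Math. Soc. 359 (2007), 2443--2461.

\bibitem{BW} C. Bilz and J. Weigt, The one-dimensional centred maximal function diminishes the variation of indicator functions, arXiv:2107.12404.

\bibitem{BCHP} J. Bober, E. Carneiro, K. Hughes and L. B. Pierce, On a discrete version of Tanaka's theorem for maximal functions, Proc. Amer. Math. Soc. 140 (2012), 1669--1680.

\bibitem{CM} E. Carneiro and J. Madrid, Derivative bounds for fractional maximal functions, Trans. Amer. Math. Soc. 369 (2017), 4063--4092.

\bibitem{CW} E. Carneiro and J. Weigt, On the variation and asymptotics of maximal functions, arXiv:2610.18544.

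\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971), 107--115.

\bibitem{HKS} P. Hagelstein, D. Kosz and K. Stempak, Variation of the one-dimensional centered maximal operator on simple functions with gaps between pieces, arXiv:2407.06734.

\bibitem{HO} P. Haj\l asz and J. Onninen, On boundedness of maximal functions in Sobolev spaces, Ann. Acad. Sci. Fenn. Math. 29 (2004), 167--176.

\bibitem{Ki} J. Kinnunen, The Hardy--Littlewood maximal function of a Sobolev function, Israel J. Math. 100 (1997), 117--124.

\bibitem{Ku} O. Kurka, On the variation of the Hardy--Littlewood maximal function, Ann. Acad. Sci. Fenn. Math. 40 (2015), 109--133.

\bibitem{Lo} Z. Long, Endpoint gradient bounds for centered convex maximal operators and probability kernels, arXiv:2610.35760.

\bibitem{OA} OpenAI, An endpoint gradient bound for the centered disk maximal operator, preprint (2026), \url{github.com/openai/math}.

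\bibitem{Ta} H. Tanaka, A remark on the derivative of the one-dimensional Hardy--Littlewood maximal function, Bull. Austral. Math. Soc. 65 (2002), 253--258.

\bibitem{Te} F. Temur, On regularity of the discrete Hardy--Littlewood maximal function, arXiv:1303.3993.

\bibitem{W} J. Weigt, Endpoint Sobolev bounds for fractional Hardy--Littlewood maximal operators, Math. Z. 301 (2022), 2317--2337.

\end{thebibliography}

\end{document}
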